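# Convergence or Chaos: The Logit Dynamics in Heterogeneous Routing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the acyclic two-terminal networks on which the logit dynamics of heterogeneous routing games always converge. Split the network into its series blocks. If every block is nearly parallel or has cycle rank three, then every solution converges to a logit equilibrium, whatever the populations, the link costs and the noise level. The equilibrium need not be unique. On every other acyclic network there is a game with affine link costs that has a stable limit cycle on one interval of noise levels, a horseshoe on another, and a strange attractor for a set of noise levels of positive Lebesgue measure. Thus a network either guarantees convergence or supports chaos. The smallest network of the second kind has three nodes and six links.

## I. Introduction

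Equilibrium analysis of traffic presumes that users who keep revising their routes eventually settle down. When all users perceive the same link costs, a potential function justifies this presumption for many evolutionary dynamics, including the logit dynamics [4], [5]. When different populations perceive different costs, there is in general no potential, and little is known.

Cianfanelli and Como [1], [2] proved global asymptotic stability of the logit dynamics on series compositions of parallel networks. They also showed that, in every population game, strict equilibria are locally stable for small noise and there is a globally stable equilibrium for large noise [1]. Global stability cannot hold on most networks, because even uniqueness of the equilibrium flow fails outside the series compositions of nearly parallel networks [6]. The relevant question is then the one raised in [2, Section V]: do the dynamics always converge to *some* equilibrium? The simulations in [1]–[3] show convergence to one of several equilibria, and [1] asks for a rigorous study of the bifurcations that occur as the noise level varies.

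We answer the convergence question for all acyclic two-terminal networks. The answer has two parts.

First, convergence holds on a class of networks that is strictly larger than the uniqueness class (Theorem 1). Besides nearly parallel blocks, it allows every block of cycle rank three. On such a block the dynamics may expand distances, but they always contract areas. This proves the convergence observed in the multistable examples of [1]–[3].

Second, on every remaining network convergence fails in a strong sense (Theorem 2). We construct one game with affine costs in which a return map approximates the Hénon family, with the noise level as the parameter. Stable cycles, horseshoes and strange attractors therefore all appear in that game as the noise level varies. If nonlinear costs are allowed, eight populations suffice for each of these behaviors.

Cycles and chaos are known for continuous-time learning in general matrix games [8]–[10]. In routing games, chaos has been obtained for discrete-time algorithms with large steps or large demand [11], [12]. There it is an effect of discretization, since it already occurs in potential games. To our knowledge, Theorem 2 is the first proof of chaos for the continuous-time logit dynamics in routing games with separable non-decreasing costs.

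We use several ideas from elsewhere. The nearly parallel case of Theorem 1 adapts the $l_1$-contraction argument of [1]. The cycle rank three case rests on a theorem of Li and Muldowney [13]. Lyapunov functions for second compounds that are common to a family of rank-one terms have been used for reaction networks in [14]. Grazing orbits are a known source of chaos [15], and a Hénon map arises near a smoothed tangency in [16]. The dynamical properties of Hénon-like maps that we need are those of [18]–[20].

Section II presents the model and two examples. Section III contains the two theorems, and Section IV the resulting classification. Section V lists open problems. The lemmas are proved in the appendices.

### Notation

We write $\sigma(s)=1/(1+e^{-s})$ for the logistic function and $\partial$ for the time derivative. Compositions of linear maps and functionals are written as products, such as $qMb$. For a vector $w$ and a functional $\ell$, $w\ell$ is the map $h\mapsto \ell(h)w$. The logarithmic norm induced by a vector norm is $\operatorname{lognorm}(A)=\lim_{t\to0^+}(\|I+tA\|-1)/t$. It is subadditive and positively homogeneous, and
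$$\operatorname{lognorm}(T-I)\le0\quad\text{whenever }\|T\|\le1. \tag{1}$$

## II. Model

### A. Routing games and the logit dynamics

A *network* is a directed multigraph $\mathcal G=(\mathcal N,\mathcal E)$ without directed cycles, with an origin $o$ and a destination $d\neq o$, in which every node and link lies on a *route*, that is, a directed path from $o$ to $d$. The incidence vector of route $i$ is $\chi^i\in\{0,1\}^{\mathcal E}$.

We use the routing games of [1, Section IV]. Each of finitely many populations $p$ has a mass $v_p>0$, a weight $\theta_p\ge0$, and a set of available links that contains a route. Let $\mathcal S_p$ be the set of routes made of these links. Population $p$ perceives a continuously differentiable non-decreasing cost $\tau_{ep}:\mathbb R_+\to\mathbb R_+$ on link $e$. A configuration $x$ distributes each mass $v_p$ over $\mathcal S_p$ and induces the link flow
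$$y=\sum_p\theta_p\sum_{i\in\mathcal S_p}x_{ip}\chi^i .$$
We denote by $\mathcal Y$ the polytope of all such link flows.

The logit dynamics with noise level $\eta>0$ are
$$\dot x_{ip}=v_p\,\mu_{ip}(y)-x_{ip},\qquad 
\mu_{ip}(y)=\frac{\exp\big(-\sum_e\chi^i_e\tau_{ep}(y_e)/\eta\big)}{\sum_{j\in\mathcal S_p}\exp\big(-\sum_e\chi^j_e\tau_{ep}(y_e)/\eta\big)} . \tag{2}$$
Their rest points are the *logit equilibria*. The link flow obeys the autonomous equation
$$\dot y=f(y):=\sum_p\theta_pv_p\sum_{i\in\mathcal S_p}\mu_{ip}(y)\chi^i-y . \tag{3}$$
The next lemma allows us to work with (3) only.

**Lemma 1.**

(i) A solution of (2) converges to a logit equilibrium if and only if its link flow converges.

(ii) Every compact invariant set $\Gamma\subseteq\mathcal Y$ of (3) is the homeomorphic image, under $x\mapsto y$, of a compact invariant set $\hat\Gamma$ of (2). If $y(t)$ approaches $\Gamma$, then $x(t)$ approaches $\hat\Gamma$.

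*Proof:* See Appendix A.

A *horseshoe* is a hyperbolic invariant set on which a return map is conjugate to the full shift on two symbols. A *strange attractor* is a compact invariant set, other than an equilibrium or a periodic orbit, whose basin has nonempty interior and which contains a dense forward orbit along which some tangent vector grows exponentially.

### B. Blocks

The nodes that lie on all routes cut a network into a series composition of smaller networks, its *blocks*. By Menger's theorem, a block is either a single link or contains two routes with no common link or interior node.

A *circulation* is a vector in $\mathbb R^{\mathcal E}$ that satisfies flow conservation at every node. The circulations form a space of dimension $\nu=|\mathcal E|-|\mathcal N|+1$, the *cycle rank*. This space is spanned by the differences $\chi^i-\chi^j$. Indeed, adding a large multiple of $\sum_i\chi^i$ to a circulation gives a nonnegative flow, which decomposes into routes.

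**Definition 1.** A block is *nearly parallel* if it is a single link, or if its underlying undirected graph consists of two or more internally disjoint paths, the *branches*, joining two nodes, the *poles*.

The poles need not be the terminals of the block, so the Wheatstone network is nearly parallel. The name is taken from Milchtaich [6], who considers undirected networks. A block is nearly parallel exactly when at most two of its nodes have degree three or more in it. Every block with $\nu\le2$ is nearly parallel.

A *lens* is the union of two distinct directed paths that share their first and last nodes and no other node. Its *vectors* are the two differences of the incidence vectors of these paths.

### C. Examples

**Example 1.** Let $o$ be joined to two nodes by one link each, and let each of these nodes be joined to $d$ by two parallel links. This is the network of [1, Example 4] and [7]. It is a single block with $\nu=3$ and is not nearly parallel. It carries games with two strict Nash equilibria, hence with several stable logit equilibria for small noise [1, Theorem 1]. Theorem 1 will show that every solution of every game on it converges.

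**Example 2.** Take three nodes $o,n,d$, a link $0$ from $o$ to $n$, links $1,2$ from $n$ to $d$, and links $3,4,5$ from $o$ to $d$. This block has $\nu=4$ and is not nearly parallel. Let route $i$ be the one that uses link $i\in\{1,\dots,5\}$. Consider four populations of unit mass and weight, with all unlisted costs equal to zero:

| Population | Available routes | Costs |
|---|---|---|
| 1 | 1, 5 | $\tau_0=4y_0,\ \tau_5=6$ |
| 2 | 1, 3 | $\tau_1=4y_1,\ \tau_3=4$ |
| 3 | 3, 4 | $\tau_3=y_3,\ \tau_4=1$ |
| 4 | 4, 2 | $\tau_4=y_4,\ \tau_2=1$ |

Splitting every population evenly gives a logit equilibrium. In the coordinates $(y_0,y_1,y_3,y_4)$, the Jacobian of (3) at this point is $-I-W\operatorname{diag}(4,4,1,1)/(4\eta)$, where
$$W=\begin{pmatrix}1&1&0&-1\\1&1&0&0\\0&-1&1&0\\0&0&-1&1\end{pmatrix}.$$

The difference $h$ of two equilibrium flows satisfies $(I+WD)h=0$ for some nonnegative diagonal matrix $D$. All principal minors of $W$ are nonnegative, so $h=0$ and the equilibrium is unique.

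The characteristic polynomial of $-W\operatorname{diag}(4,4,1,1)$ is $\lambda^4+10\lambda^3+17\lambda^2+8\lambda+16$. By Routh's criterion it has two roots with positive real part. Hence, for small $\eta$, the only equilibrium is linearly unstable and almost no solution converges. Theorem 2 will show that this network also supports strange attractors.

## III. Main Results

### A. Convergence

Extend the costs to continuously differentiable non-decreasing functions on $\mathbb R$. Then (3) is defined on the affine space of all flows of value $\sum_p\theta_pv_p$, and it has a compact absorbing set there. This affine space is a translate of the space of circulations.

**Lemma 2.** At every point, the Jacobian of (3) has the form
$$Df(y)=-I-\sum_jk_j\,w^j\ell_j , \tag{4}$$
where $k_j\ge0$, $w^j$ is the difference of the incidence vectors of two routes, and $\ell_j(h)=h_{e_j}$ for a link $e_j$ with $w^j_{e_j}=1$.

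*Proof:* See Appendix A.

We use the following theorem of Li and Muldowney [13]. The second additive compound of a matrix $J$ is the map $h\wedge h'\mapsto Jh\wedge h'+h\wedge Jh'$.

> Let $f$ be a $C^1$ vector field on $\mathbb R^n$ with a compact absorbing set. Suppose that, for some fixed norm on $\bigwedge^2\mathbb R^n$, the logarithmic norm of the second additive compound of $Df(y)$ is bounded above by a negative constant. Then every solution converges to an equilibrium.

**Theorem 1.** Let $\mathcal G$ be a network in which every block is nearly parallel or has cycle rank three. Then, for every routing game on $\mathcal G$ and every noise level $\eta>0$, every solution of (2) converges to a logit equilibrium.

*Proof:* Each $\mathcal S_p$ is the product of the sets of routes available to $p$ in the individual blocks, and costs add up over blocks. So $\mu_{\cdot p}$ is a product distribution, and (3) splits into one independent system of the same form for each block. By Lemma 1(i), it suffices to prove convergence of (3) on a single block. A single link is trivial. In the other cases, let $V$ be the space of circulations of the block.

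*Nearly parallel blocks.* Let $\zeta^r$ be the signed incidence vector of branch $r$, traversed from the first pole to the second. Every $h\in V$ can be written uniquely as $\sum_r\xi_r\zeta^r$ with $\sum_r\xi_r=0$. Set $\|h\|=\sum_r|\xi_r|$.

Two distinct routes differ by a sequence of lenses, any two of which share at most one node. Any two undirected cycles of the block share both poles, so this sequence consists of a single lens. Hence each $w^j$ in (4) equals $\zeta^r-\zeta^s$ for some $r\ne s$, and $\ell_j(h)$ equals $\xi_r$ or $-\xi_s$. The map $I-w^j\ell_j$ therefore sets one of $\xi_r,\xi_s$ to zero and adds its value to the other. It has norm at most one.

By (1) and (4), $\operatorname{lognorm}(Df)\le-1$. So (3) is a contraction [22], and all its solutions converge.

*Blocks of cycle rank three.* Fix a determinant on $V$, and identify $h\wedge h'$ with the functional $\phi=\det(h,h',\cdot)$. The identity
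$$\det(Jh,h',h'')+\det(h,Jh',h'')+\det(h,h',Jh'')=(\operatorname{tr}J)\det(h,h',h'')$$
shows that the second additive compound of $J$ acts as $\phi\mapsto(\operatorname{tr}J)\phi-\phi J$.

For the matrix (4), the trace on $V$ is $-3-\sum_jk_j$. Hence its compound is
$$-2I+\sum_jk_j(T_j-I),\qquad T_j\phi=\phi(w^j)\,\ell_j .$$
Now use the norm
$$\|\phi\|=\max_{i,i'}\big|\phi(\chi^i-\chi^{i'})\big| ,$$
where the maximum is over all pairs of routes. We have $|\phi(w^j)|\le\|\phi\|$. We also have $\|\ell_j\|\le1$, because incidence vectors have entries in $\{0,1\}$. So $\|T_j\|\le1$, and by (1) the compound has logarithmic norm at most $-2$. The theorem of Li and Muldowney completes the proof. ∎

### B. Vector fields generated by routing games

We now prepare the converse. A *reaction* is a pair $(w,e)$, where $w$ is a lens vector and $e$ is a link with $w_e\ne0$. Its functional is $\ell_{w,e}(h)=w_eh_e$, and we write $N_{w,e}=w\,\ell_{w,e}$. A reaction describes a population that chooses between the two sides of a lens and is sensitive to congestion on link $e$ only.

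**Lemma 3.** Consider $m$ reactions $(w^j,e_j)$ with functionals $\ell_j$, and let $V$ be the span of the $w^j$. Let $g_j:\mathbb R\to(g_j^-,g_j^+)$ be smooth and non-decreasing, with $g_j^\pm$ finite.

(i) For every $\eta>0$ there are a routing game with $m$ populations, unit weights and smooth costs, and a vector $y^*$, such that $h=y-y^*$ lies in $V$ and obeys
$$\dot h=-h-\sum_jw^j\,g_j(\ell_jh). \tag{5}$$
Every compact invariant set of (5) in $V$ lies in the interior of $\mathcal Y-y^*$ relative to $V$.

(ii) Suppose that $\beta=1/\eta$ and that, for every $j$,
$$g_j(s)=g_j^-+(g_j^+-g_j^-)\,\sigma\big(\beta k_j(s-s_j)\big),\qquad k_j>0. \tag{6}$$
Then the costs are affine, and neither the game nor $y^*$ depends on $\eta$.

(iii) Let $g$ be smooth with $g'>0$ on $[-C-1,C+1]$, and let $\mathcal I\subset(0,\infty)$ be a compact interval. For every $r$, the function $(s,\beta)\mapsto g(s)$ is a limit in $C^r([-C,C]\times\mathcal I)$ of finite sums of functions of the form (6). So is the function $(s,\beta)\mapsto\beta s$.

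*Proof:* See Appendix B.

The next lemma contains all the combinatorics of the converse. It produces two lenses through the same two links, together with a linear system of relative degree three.

**Lemma 4.** Suppose that $\mathcal G$ has a block with $\nu\ge4$ that is not nearly parallel. Then there are a four-dimensional space $V$ of circulations, lens vectors $w^1,w^2\in V$ and links $e_0,e_1$ with the following properties.

(i) For $i=0,1$, the pairs $(w^1,e_i)$ and $(w^2,e_i)$ are reactions with the same functional $\ell_i$.

(ii) Put
$$b=w^1-w^2,\quad c=\tfrac12(w^1+w^2),\quad q=\ell_1-\ell_0,\quad \Pi=I-c\,\ell_0,\quad V_0=V\cap\ker\ell_0 .$$
For every $\gamma_0>0$ there is a positive linear combination $M$ of at most four maps $N_{w,e}$, with $w\in V$, such that the map $B=-I-\Pi M$ on $V_0$ satisfies
$$qb=qBb=0,\qquad qB^2b\neq0, \tag{7}$$
and its characteristic polynomial $\lambda^3+a_2\lambda^2+a_1\lambda+a_0$ satisfies $a_1>0$ and $a_2>\gamma_0\sqrt{a_1}$.

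*Proof:* See Appendix C.

### C. Limit cycles, horseshoes and strange attractors

For $0<\rho<1$, consider the Hénon family
$$H_A(S,S')=(A-S^2-\rho S',\,S),\qquad A\in[0,10].$$
We use three facts about it.

- **(H1)** The origin is a fixed point of $H_0$ with eigenvalues $\pm i\sqrt\rho$, so it is hyperbolic and attracting.
- **(H2)** If $A>(5+2\sqrt5)(1+\rho)^2/4$, in particular if $A=10$, then $H_A$ has a compact hyperbolic set on which it is conjugate to the full shift on two symbols [18].
- **(H3)** There is $\rho_0>0$ such that, for each $\rho<\rho_0$, there is a compact rectangle $D$ with the following property. Every smooth family sufficiently close to $(H_A)$ in $C^3([1,2]\times D)$ has a strange attractor in $D$ for a set of parameters $A$ of positive Lebesgue measure.

Fact (H3) is the Mora–Viana theorem [20], which extends the theorem of Benedicks and Carleson [19]; see also [21]. Indeed, in the variables $X=S/A$ and $Y=\sqrt\rho\,S'/A$, the map $H_A$ becomes
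$$(X,Y)\mapsto(1-AX^2-\sqrt\rho\,Y,\ \sqrt\rho\,X).$$
This family and its sufficiently small perturbations are Hénon-like in the sense of those papers. The sets in (H1) and (H2) persist under $C^1$-small perturbations.

The next lemma obtains the Hénon family from a scalar third-order equation. Its nonlinearity acts only near the maximum of the periodic solution $\cos t$.

**Lemma 5.** Let $\gamma>0$, $\rho=e^{-2\pi\gamma}$ and $\lambda_0=(1-\rho)/(1+\gamma^2)$, and let $D$ be a compact rectangle. There is a smooth function $\psi$ with the following property. For small $\delta>0$ and $A\in[0,10]$, the equation
$$(\partial+\gamma)(\partial^2+1)u=\delta\,\psi\Big(\frac{u-1}{\delta^2}\Big)+\delta^2\mu\,u,\qquad \mu=-\frac{A}{\pi\lambda_0}, \tag{8}$$
has a return map to the plane $\{u'=0\}$ near the point $(u,u',u'')=(-1,0,1)$. In suitable affine coordinates, which depend smoothly on $A$, this map converges to $H_A$ in $C^r([0,10]\times D)$ as $\delta\to0$, for every $r$.

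*Proof:* See Appendix D.

**Theorem 2.** Let $\mathcal G$ be a network with a block that is not nearly parallel and has cycle rank at least four. Then there is a routing game on $\mathcal G$, with affine costs and unit weights, whose link flow dynamics have:

(i) an asymptotically stable periodic orbit for every $\eta$ in some open interval;

(ii) a horseshoe for every $\eta$ in another open interval;

(iii) a strange attractor for every $\eta$ in a set of positive Lebesgue measure.

Moreover, for every prescribed $\eta>0$, each of these three objects occurs in a routing game on $\mathcal G$ with smooth costs and at most eight populations.

*Proof:* Apply Lemma 4 with $\gamma_0$ so large that $\gamma=a_2/\sqrt{a_1}$ gives $\rho=e^{-2\pi\gamma}<\rho_0$. Let $D$ be a rectangle whose interior contains the sets in (H1) and (H2) and the rectangle in (H3). Fix $r\ge4$.

*Step 1: a system on $V_0$ with an arbitrary nonlinearity.* For a smooth function $\varphi$ and a parameter $\beta$ near one, consider
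$$\dot z=Bz+b\Big[\varphi(qz)+\frac{\beta-1}{2}\,qz\Big],\qquad z\in V_0. \tag{9}$$
Put $Q=qB^2b$ and $u=qz$. By (7), the matrix $(qB^{i+j}b)_{0\le i,j\le2}$ is anti-triangular and invertible. So $q,qB,qB^2$ are coordinates on $V_0$, and $b,Bb,B^2b$ form a basis of $V_0$. Also by (7), $\dot u=qBz$ and $\ddot u=qB^2z$. The Cayley–Hamilton theorem now shows that (9) is equivalent to
$$\partial^3u+a_2\partial^2u+a_1\partial u+a_0u=Q\Big[\varphi(u)+\frac{\beta-1}{2}u\Big].$$

Choose $\varphi$ and $\beta$ so that
$$\frac{Q\varphi(u)-a_0u}{a_1^{3/2}}=-\gamma u+\delta\,\psi\Big(\frac{u-1}{\delta^2}\Big),\qquad \frac{Q(\beta-1)}{2a_1^{3/2}}=\delta^2\mu .$$
In the time variable $\sqrt{a_1}\,t$, system (9) is then exactly (8).

By Lemma 5, we can fix $\delta$ so small that the return map of (9) is as $C^r$-close to $(H_A)$ as (H1)–(H3) require, with room for a further small perturbation. The parameter $\beta$ is a nonconstant affine function of $A$. For small $\delta$ it ranges over a compact interval $\mathcal I\subset(0,\infty)$. Let $Z\subset V_0$ be a closed ball whose interior contains all the orbit segments that define this return map.

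*Step 2: a system on $V$ made of increasing reactions.* Choose $C$ such that $|h_e|<C$ for every link $e$ and every $h$ in some neighborhood of $Z$ in $V$. Choose $\kappa>1+\max_{|s|\le C+1}|\varphi'(s)|$. Then
$$g_1(s)=\kappa s-\varphi(s),\qquad g_2(s)=(\kappa-1)s+\varphi(s)$$
have positive derivatives on $[-C-1,C+1]$. For $\Lambda>0$, consider
$$\dot h=-h-R(h,\beta)-\Lambda\,c\tanh(\beta\,\ell_0h),\qquad h\in V, \tag{10}$$
where
$$R(h,\beta)=Mh+w^1g_1(\ell_1h)+w^2g_2(\ell_1h)+\beta\,w^2\,\ell_1h .$$

We have $\Pi w^1=b/2$ and $\Pi w^2=-b/2$, and $\ell_1=q$ on $V_0$. Hence, for $z\in V_0$,
$$-z-\Pi R(z,\beta)=Bz+b\Big[\varphi(qz)+\frac{\beta-1}2\,qz\Big], \tag{11}$$
which is the vector field in (9). The key point is that $\Pi$ sends $w^1$ and $w^2$ to opposite vectors. Two increasing functions thereby produce an arbitrary one.

*Step 3: affine costs.* Each term of $R$ is a lens vector multiplied by an increasing function of the functional of a reaction. By Lemma 3(iii), we can replace each of these functions by a finite sum of functions of the form (6). The resulting map $\tilde R$ can be made as close to $R$ as we wish in $C^r$, on a neighborhood of $Z$ and jointly in $\beta\in\mathcal I$. We take it so close that the return map of $\dot z=-z-\Pi\tilde R(z,\beta)$ still satisfies (H1)–(H3).

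Since $\tanh s=2\sigma(2s)-1$, the last term of (10) is the sum of two terms of the form (6), for the reactions $(w^1,e_0)$ and $(w^2,e_0)$. The lens vectors that we have used span $V$, because their span contains $c,b,Bb,B^2b$.

By Lemma 3(ii), for each $\Lambda$ there is therefore a single game with affine costs whose link flow dynamics at noise level $\eta=1/\beta$ are given by (10), with $\tilde R$ in place of $R$.

*Step 4: reduction.* Write $h=z+\xi c$, where $z=\Pi h\in V_0$ and $\xi=\ell_0h$. The dynamics become
$$\dot z=-z-\Pi\tilde R(z+\xi c,\beta),\qquad 
\Lambda^{-1}\dot\xi=-\tanh(\beta\xi)-\Lambda^{-1}\big(\xi+\ell_0\tilde R(z+\xi c,\beta)\big).$$
This is a singularly perturbed system, and its critical manifold $\{\xi=0\}$ is normally attracting.

By Fenichel's theorem [17], for large $\Lambda$ there is a locally invariant graph $\xi=\Xi_\Lambda(z,\beta)$ over $Z$, and $\Xi_\Lambda\to0$ in $C^r(Z\times\mathcal I)$ as $\Lambda\to\infty$. A neighborhood of the graph is fibered by stable fibers, which contract exponentially as long as the orbit of the base point stays over $Z$.

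For large $\Lambda$, the return map on this graph thus satisfies (H1)–(H3). It has a hyperbolic attracting fixed point for $A$ near $0$, a horseshoe for $A$ near $10$, and a strange attractor for a set of values of $A$ of positive measure.

The suspensions of these sets are a periodic orbit, a horseshoe and a strange attractor of the flow on the graph. They keep these properties in $V$, because the graph attracts its neighborhood along the stable fibers. By Lemma 3(i) they lie in the relative interior of $\mathcal Y-y^*$. Finally, $A\mapsto\eta=1/\beta$ is a diffeomorphism onto its image. This proves (i)–(iii).

*Step 5: eight populations.* Omit Step 3 and apply Step 4 directly to (10). Fix a value of $\beta$ at which the desired object exists. System (10) involves at most eight reactions: at most four in $M$, two on $e_1$ and two on $e_0$. Modify their functions outside $[-C,C]$ so that they are smooth, bounded and non-decreasing. Lemma 3(i) then realizes the system at any prescribed noise level. ∎

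## IV. Classification of Networks

Theorems 1 and 2 cover complementary classes of networks. Together they give a criterion that can be checked by counting.

**Corollary 1.** For an acyclic two-terminal network $\mathcal G$, the following are equivalent.

(i) In every routing game on $\mathcal G$, at every noise level, every solution of the logit dynamics converges to a logit equilibrium.

(ii) No routing game on $\mathcal G$ with affine costs has a stable limit cycle at any noise level.

(iii) No routing game on $\mathcal G$ with affine costs has a strange attractor at any noise level.

(iv) Every block of $\mathcal G$ that has three or more nodes of degree at least three has at most two more links than nodes.

*Proof:* Condition (iv) says that every block is nearly parallel or has cycle rank three. It implies (i) by Theorem 1, and (i) implies (ii) and (iii). If (iv) fails, then (ii) and (iii) fail by Theorem 2. ∎

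A block that violates (iv) has at least three nodes and six links, so Example 2 is as small as possible. Adding one link to any block of cycle rank three that is not nearly parallel, such as that of Example 1, turns guaranteed convergence into possible chaos.

**Remark 1.** Multiplying all costs by a constant rescales $\eta$, so the noise levels in Theorem 2 can be placed as close to zero as desired. The intervals produced by the proof are very short, and the affine game has many populations. We make no claim about how common such games are.

**Remark 2.** The periodic orbit and the horseshoe in Theorem 2 are hyperbolic. They therefore persist if all costs are made strictly increasing by a small perturbation, and if every unavailable link is made available at a sufficiently high cost.

**Remark 3.** Theorem 2 also applies to a multigraph with directed cycles whenever it contains an acyclic subnetwork, with the same terminals, that violates (iv). It suffices to make the other links unavailable.

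## V. Conclusion

On acyclic two-terminal networks, the logit dynamics of heterogeneous routing games obey a dichotomy. Either the topology forces every solution to converge, or it supports strange attractors, even with affine costs. The boundary between the two cases differs from the boundary for uniqueness of equilibria.

Our results do not classify networks with directed cycles or with several origin–destination pairs. It also remains open how many populations are needed for chaos. One population is not enough, because it gives a potential game, and eight are.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $F_{ip}(y)=v_p\mu_{ip}(y)$. By variation of constants,
$$x(t)=e^{-t}x(0)+\int_0^te^{-s}F(y(t-s))\,ds .$$
If $y(t)\to\bar y$, then $x(t)\to F(\bar y)$, and this limit is a rest point. The converse is clear. This proves (i).

For (ii), send $y(0)\in\Gamma$ to $\int_0^\infty e^{-s}F(y(-s))\,ds$. This gives the value at time zero of the unique bounded entire solution of (2) with link flow $y(\cdot)$. The map is continuous and is a right inverse of $x\mapsto y$. Let $\hat\Gamma$ be its image. If $y(t)$ approaches $\Gamma$, then the $\omega$-limit set of $x(t)$ consists of bounded entire solutions with link flow in $\Gamma$. Hence it lies in $\hat\Gamma$. ∎

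*Proof of Lemma 2.* From (2),
$$\frac{\partial\mu_{ip}}{\partial y_e}=-\frac{\tau_{ep}'(y_e)}{\eta}\sum_{j\in\mathcal S_p}\mu_{ip}\mu_{jp}\,(\chi^i_e-\chi^j_e).$$
Therefore
$$Df(y)h=-h-\sum_{p,e}\frac{\theta_pv_p\tau_{ep}'(y_e)}{\eta}\sum_{\substack{i,j\in\mathcal S_p\\ \chi^i_e=1,\ \chi^j_e=0}}\mu_{ip}\mu_{jp}\,(\chi^i-\chi^j)\,h_e ,$$
which has the form (4). ∎

## Appendix B: Proof of Lemma 3

(i) Make available to population $j$ the links of its lens, of one path from $o$ to the first node of the lens, and of one path from the last node of the lens to $d$. Since $\mathcal G$ is acyclic, exactly two routes are available. Call them $i_j$ and $i_j'$, so that $w^j=\chi^{i_j}-\chi^{i_j'}$. Set
$$v_j=g_j^+-g_j^-,\qquad \hat g_j=\frac{g_j-g_j^-}{v_j},\qquad y^*=\sum_j\big(v_j\chi^{i_j}+g_j^-w^j\big).$$

Write $e=e_j$ and $w=w^j$. On link $e$, give population $j$ the cost
$$\tau_{ej}(y_e)=C_j+w_e\,\eta\,\sigma^{-1}\Big(\hat g_j\big(w_e(y_e-y_e^*)\big)\Big). \tag{12}$$
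Give it the constant cost $C_j$ on one link of the other side of the lens, and zero cost elsewhere. The function (12) is smooth and non-decreasing. All costs are nonnegative on $\mathbb R_+$ if $C_j$ is large.

The cost of route $i_j$ exceeds that of route $i_j'$ by $\eta\,\sigma^{-1}(\hat g_j(\ell_jh))$. So the logit probability of $i_j'$ is $\hat g_j(\ell_jh)$. Population $j$ then contributes
$$v_j\chi^{i_j}+g_j^-w^j-w^jg_j(\ell_jh)$$
to the sum in (3), and (5) follows.

The set $\mathcal Y-y^*$ equals $\{-\sum_jt_jw^j:\ g_j^-\le t_j\le g_j^+\}$. A bounded entire solution of (5) satisfies
$$h(0)=-\sum_jw^j\int_0^\infty e^{-s}g_j(\ell_jh(-s))\,ds .$$
Each integral lies in $(g_j^-,g_j^+)$, so $h(0)$ is in the relative interior of this set.

(ii) For the function (6), the cost (12) equals $C_j+k_j(y_e-y_e^*)-k_jw_es_j$. It is affine and independent of $\eta$, and so are the other data.

(iii) Let $\bar g$ equal $g$ on $[-C-1,C+1]$ and be continuous and constant on either side of this interval. Integration by parts gives
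$$G_k(s,\beta):=g(-C-1)+\int_{-C-1}^{C+1}g'(t)\,\sigma\big(\beta k(s-t)\big)\,dt=\int_{\mathbb R}\bar g\Big(s-\frac{t}{\beta k}\Big)\sigma'(t)\,dt .$$

Replace $\bar g$ by a smooth compactly supported function that agrees with it on $[-C-\frac12,C+\frac12]$. The derivatives of $\sigma$ decay exponentially, so this changes $G_k$ by a term that tends to zero in $C^r([-C,C]\times\mathcal I)$ as $k\to\infty$. For the smooth function, the last integral converges to $g(s)$ in $C^r$ by dominated convergence. Hence $G_k\to g$ in $C^r$.

For fixed $k$, the Riemann sums of the first integral converge to it in $C^r$. They are sums of functions of the form (6), because $g'>0$.

Finally, $v\tanh(\beta s/v)$ has the form (6) and converges to $\beta s$ in $C^r$ as $v\to\infty$. ∎

## Appendix C: Proof of Lemma 4

An *ear* of a subgraph is a directed path whose two ends lie in the subgraph and whose links and interior nodes do not. If a subgraph contains the origin and the destination, then every link outside it lies on an ear, namely a segment of a route through that link. Adding an ear to a subnetwork gives a subnetwork whose cycle rank is larger by one.

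**Claim.** In a network with two internally disjoint routes, any two links $e,e'$ lie on a common lens.

*Proof.* Order the nodes so that every link points forward.

Suppose first that no route contains both links. Take a route $P$ through $e$ and a route $P'$ through $e'$. The link $e$ lies between two consecutive common nodes of $P$ and $P'$, and the two segments between these nodes form a lens. The segment of $P'$ contains $e'$. Otherwise, replacing it by the segment of $P$ would give a route through both links.

Suppose now that a route $P$ contains $e$ and then $e'$. We first observe that, given a lens and an ear of it from $n$ to $n'$, there are:

- (a) a lens that contains the ear and has the same last node as the given lens;
- (b) a lens that contains the ear and every link of the given lens whose tail precedes $n$.

If $n$ and $n'$ lie on the same side of the lens, substitute the ear for the segment between them. This gives both (a) and (b). Otherwise $n$ and $n'$ are interior to different sides. For (a), keep the ear and the parts of the two sides after $n$ and $n'$. For (b), keep the ear and the parts before $n$ and $n'$.

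Start from the lens formed by the two disjoint routes. If it does not contain $e$, apply (a) to the segment of $P$ through $e$ that is an ear. We obtain a lens that contains $e$ and ends at the destination. If it does not contain $e'$, the segment of $P$ through $e'$ that is an ear starts at or after the head of $e$. Then (b) gives a lens through both links. ∎

We now work inside the block given in the hypothesis. Its lenses are lenses of $\mathcal G$.

*Step 1: a subnetwork of cycle rank four.* Let $\mathcal G_1$ be the union of two internally disjoint routes, and let $\mathcal G_2$ be $\mathcal G_1$ together with an ear. Then $\mathcal G_2$ consists of three branches joining two poles, which are the ends of the ear. We show that $\mathcal G_2$ can be chosen so that it has an ear with an end that is not a pole.

Suppose that all ears of $\mathcal G_2$ join the two poles. If these ears were pairwise internally disjoint, the block would be nearly parallel. So two distinct ears $P'$ and $P''$ share an interior node. Replace $\mathcal G_2$ by $\mathcal G_1\cup P'$, which has the same poles. A proper subpath of $P''$ is an ear of this subnetwork, and one of its ends is not a pole.

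Let $P_3$ be such an ear. Denote its ends, in either order, by $n$ and $n'$, where $n$ is interior to a branch $\mathcal B_0$. Call the other branches $\mathcal B_1$ and $\mathcal B_2$, and let $\mathcal G_3=\mathcal G_2\cup P_3$. Since $\nu\ge4$, the subnetwork $\mathcal G_3$ has an ear $P_4$. Let $\mathcal G_4=\mathcal G_3\cup P_4$, and let $V$ be its space of circulations. The Claim applies to $\mathcal G_2$, $\mathcal G_3$ and $\mathcal G_4$.

Let $\zeta^r$ be the signed incidence vector of $\mathcal B_r$, traversed from the first pole to the second. By the Claim, each of the three undirected cycles of $\mathcal G_2$ is a lens. Hence
$$w^1=\zeta^0-\zeta^1,\qquad w^2=\zeta^0-\zeta^2,\qquad b=\zeta^2-\zeta^1$$
are lens vectors.

Let $e_0$ and $e_1$ be the links of $\mathcal B_0$ just before and just after $n$, and put $\ell_i(h)=\zeta^0_{e_i}h_{e_i}$. Property (i) holds. We also have
$$\ell_0(b)=\ell_1(b)=0,\qquad q\Pi=q,\qquad \Pi b=b .$$
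For a lens vector $w$, the value $q(w)$ is $\pm1$ if the lens contains exactly one of $e_0,e_1$, and zero otherwise.

*Step 2: reactions of both signs.* For a reaction, put
$$s(w,e)=qN_{w,e}b=q(w)\,w_e\,b_e\in\{0,\pm1\}.$$
We show that both nonzero values occur among the lenses of $\mathcal G_3$. Orient each lens through $P_3$ so that it runs along $P_3$ from $n$ to $n'$. Flow conservation at $n$ then gives $q(w)=-1$.

Suppose that $n'$ is interior to $\mathcal B_1$; the case of $\mathcal B_2$ is symmetric. Let $e$ and $e'$ be the two links of $\mathcal B_1$ at $n'$. By the Claim there are a lens through $P_3$ and $e$, and a lens through $P_3$ and $e'$. They leave $n'$ in opposite directions along $\mathcal B_1$, so their values of $s$ at $e$ and $e'$ are opposite.

Suppose instead that $n'$ lies on $\mathcal B_0$, possibly at a pole. Take a lens through $P_3$ and a link of $\mathcal B_1$, and a lens through $P_3$ and a link of $\mathcal B_2$. Each runs from $n'$ along $\mathcal B_0$, away from $n$, to a pole. It then crosses to the other pole and returns to $n$ along $\mathcal B_0$. So they traverse $\mathcal B_1$ and $\mathcal B_2$ in the same direction. Since $b=\zeta^2-\zeta^1$, the two values of $s$ are again opposite.

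*Step 3: relative degree three.* Fix a link $e^*$ of $P_4$ and a link $e$ of $\mathcal B_1$. Let $w$ be the vector of a lens of $\mathcal G_4$ through both. If $s(w,e)=0$, put $M_1=N_{w,e}$. Otherwise, let $M_1$ be the sum of $N_{w,e}$ and the map of a reaction of $\mathcal G_3$ with the opposite value of $s$. Circulations of $\mathcal G_3$, including $c$, vanish on $e^*$. In both cases, therefore,
$$qM_1b=0,\qquad (\Pi M_1b)_{e^*}=w_e\,b_e\,w_{e^*}\ne0 .$$

Next, there is a lens vector $w'$ of $\mathcal G_4$ with $w'_{e^*}\ne0$ and $q(w')\neq0$. If $P_4$ has an end at $n$, take a lens through $e^*$ and $e_0$. It contains all of $P_4$, so it avoids $e_1$. If $P_4$ has no end at $n$, then $n$ has degree three in $\mathcal G_4$. In that case take a lens through $e^*$ and the link of $P_3$ at $n$. It contains exactly one of $e_0,e_1$.

Put $M_0=M_1+tN_{w',e^*}$ with $t>0$. Since $b_{e^*}=0$, we have $M_0b=M_1b$. Thus $qM_0b=0$, and
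$$Q_0:=qM_0\Pi M_0b=qM_1\Pi M_1b+t\,q(w')\,w'_{e^*}\,(\Pi M_1b)_{e^*}.$$
The coefficient of $t$ is nonzero, so we can fix $t>0$ with $Q_0\ne0$.

*Step 4: the characteristic polynomial.* Let $N=N_{b,e}$. Then $Nb=b$, $qN=0$ and $\Pi N=N$. For $K,\varepsilon>0$, put
$$M=KN+\varepsilon M_0 .$$
This is a positive combination of at most four reaction maps. We have $qb=0$ and $qMb=0$, so $qBb=0$. Moreover,
$$qB^2b=qM\Pi Mb=\varepsilon\,qM_0\big(Kb+\varepsilon\,\Pi M_0b\big)=\varepsilon^2Q_0\ne0 .$$
This proves (7).

For $\varepsilon=0$, the eigenvalues of $B$ on $V_0$ are $-1$, $-1$ and $-1-K$. So $a_2=K+3$ and $a_1=2K+3$. Taking first $K$ large and then $\varepsilon$ small gives $a_1>0$ and $a_2>\gamma_0\sqrt{a_1}$. ∎

## Appendix D: Proof of Lemma 5

*Step 1: choice of $\psi$.* Take $C$ with $D\subset(-C,C)^2$. Let $\Psi$ be a smooth function that vanishes on $(-\infty,0]$ and satisfies
$$\lambda_0\Psi(S+C+1)=(1+\rho)S+S^2\qquad\text{for }|S|\le C. \tag{13}$$
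On smooth functions that vanish on $(-\infty,0]$, define Abel's operator
$$(\mathcal A\psi)(s)=\int_{\mathbb R}\psi(s-\tau^2/2)\,d\tau .$$
Passing to polar coordinates gives $(\mathcal A^2\psi)(s)=2\pi\int_{-\infty}^s\psi$. Hence $\psi=\mathcal A\Psi'/(2\pi)$ is smooth, vanishes on $(-\infty,0]$, and satisfies $\mathcal A\psi=\Psi$.

*Step 2: the limit of the flow.* Substitute $u=\cos t+\delta^2\xi$ in (8), for $-\pi\le t\le\pi$. This gives
$$(\partial+\gamma)(\partial^2+1)\xi=\mu(\cos t+\delta^2\xi)+\delta^{-1}\psi\big(\xi+\delta^{-2}(\cos t-1)\big). \tag{14}$$
Let $\mu$ and the data $(\xi,\xi',\xi'')(-\pi)$ range over a compact set.

Call *limit solution* a function $\xi$ that solves
$$(\partial+\gamma)(\partial^2+1)\xi=\mu\cos t \tag{15}$$
for $t\neq0$, such that $\xi$ and $\xi'$ are continuous at zero and $\xi''$ jumps there by $\Psi(\xi(0))$. The limit solutions with the given data satisfy a common bound $|\xi|\le C_1$ on $[-\pi,\pi]$.

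Fix $T$ with $2T^2/\pi^2>C_1+1$. Since $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$, the term containing $\psi$ in (14) vanishes for $T\delta\le|t|\le\pi$, as long as $|\xi|\le C_1+1$. On these two intervals the equation is linear and depends smoothly on $\delta$.

On $|t|\le T\delta$, use the time $\tau=t/\delta$, with primes still denoting derivatives in $t$. Then
$$\frac{d\xi}{d\tau}=\delta\xi',\qquad \frac{d\xi'}{d\tau}=\delta\xi'',$$
$$\frac{d\xi''}{d\tau}=\psi\Big(\xi+\frac{\cos\delta\tau-1}{\delta^2}\Big)+\delta\big[\mu(\cos\delta\tau+\delta^2\xi)-\gamma\xi''-\xi'-\gamma\xi\big].$$
This system is smooth in $\delta$ up to and including $\delta=0$. At $\delta=0$, the variables $\xi$ and $\xi'$ are constant, and $\xi''$ increases by $(\mathcal A\psi)(\xi)=\Psi(\xi)$ over $-T\le\tau\le T$.

By continuity, the bound $|\xi|\le C_1+1$ holds throughout for small $\delta$. Composing the three pieces, we see that the map from the data at $-\pi$ to the data at $\pi$ is smooth in the data, in $\mu$ and in $\delta\ge0$. At $\delta=0$ it is given by the limit solutions.

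*Step 3: return to the section.* At $t=\pm\pi$, the section $\{u'=0\}$ is $\{\xi'=0\}$. At $t=\pi$ we have
$$u'=O(\delta^2),\qquad u''=1+O(\delta^2),\qquad u'''=O(\delta^2).$$
By the implicit function theorem, the orbit meets the section after an additional time equal to $\delta^2$ times a smooth function of the data, $\mu$ and $\delta$. During this time $u$ and $u''$ change by $O(\delta^4)$, so the rescaled coordinates on the section change by $O(\delta^2)$.

The rescaled return map is therefore smooth up to $\delta=0$. At $\delta=0$, it follows the limit solution to time $\pi$ and then resets $\xi'$ to zero. This reset amounts to adding a multiple of $\sin t$ to the solution.

*Step 4: the limit is the Hénon map.* Given a point of the section, let $\xi^-$ be the smooth solution of (15) with these data at $t=-\pi$. Put
$$s_0=\xi^-(0),\qquad s_{-1}=\xi^-(-2\pi).$$
The solutions of (15) are
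$$\mu\,\frac{t(\gamma\sin t-\cos t)}{2(1+\gamma^2)}+c_1\cos t+c_2e^{-\gamma t}+c_3\sin t. \tag{16}$$
The condition $\xi'(-\pi)=0$ determines $c_3$, and $(s_0,s_{-1})$ determines $(c_1,c_2)$ because $\rho\neq1$. So $(s_0,s_{-1})$ are affine coordinates on the section.

After the jump, the limit solution is $\xi^+=\xi^-+\Psi(s_0)\,k(t)$, where
$$k(t)=\frac{e^{-\gamma t}-\cos t+\gamma\sin t}{1+\gamma^2}.$$
Indeed, $k(0)=k'(0)=0$ and $k''(0)=1$. Note that $k(2\pi)=-\lambda_0$.

Equation (15) is $2\pi$-periodic, and multiples of $\sin t$ vanish at $0$ and $2\pi$. Hence the image point has coordinates $(s_1,s_0)$, where $s_1=\xi^+(2\pi)$. From (16),
$$\xi^-(2\pi)-(1+\rho)\,\xi^-(0)+\rho\,\xi^-(-2\pi)=-\pi\lambda_0\mu=A .$$
Therefore
$$s_1=A+(1+\rho)s_0-\lambda_0\Psi(s_0)-\rho\,s_{-1}.$$

With $S_n=s_n-C-1$, relation (13) turns this into
$$S_1=A-S_0^2-\rho S_{-1}\qquad\text{for }(S_0,S_{-1})\in D .$$
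So the return map at $\delta=0$ is $H_A$. Since the return map is smooth up to $\delta=0$, it converges to $H_A$ in $C^r([0,10]\times D)$ for every $r$. ∎
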